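\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{RP}}
\newcommand{\bcP}{\mathbb{CP}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\gtn}{G_{2,n+1}}
\newcommand{\gen}{\widetilde G_{2,n+1}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Real polynomial pencils and the Alexander trick]
{Real polynomial pencils and the Alexander trick}
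\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 58K05; Secondary 14P05, 26C10, 57M12}
\keywords{Real polynomial pencils, boundary-weighted gardens, branched
coverings.}

\begin{abstract}
A real pencil of binary forms of degree $n$ is generic if its Wronskian has no
multiple real zeros. Borcea and Shapiro showed that the connected components of
the space of generic pencils correspond to boundary-weighted gardens of total
weight $n$ modulo Morse perestroikas. We give a short self-contained proof. It
uses neither the classification of Hurwitz-generic real rational functions nor
a connectedness theorem for Hurwitz spaces. Their place is taken by the
Alexander trick and the fact that the complement of a complex hypersurface is
connected.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout this note a {\it pencil} is a line $L=\{\alpha P+\beta Q\}$ in the
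projective space $\bP^n$ of real binary forms of degree $n\ge 1$, and $\gtn$ is
the Grassmannian of all such lines. We write forms as polynomials in an affine
coordinate $z$. Up to a constant factor, the Wronskian $W=PQ'-QP'$ depends only
on $L$. We regard it as a form of degree $2n-2$, so that it may vanish at
$\infty$. If $P/Q$ has degree $n$, the zeros of $W$ are the critical points of
$P/Q$, with their multiplicities.

\begin{definition}
A pencil is {\it generic} if all zeros of its Wronskian on $\bP^1$ are simple.
The generic pencils form an open set $\gen\subset\gtn$.
\end{definition}

\begin{problem}
Describe the connected components of $\gen$.
\end{problem}

This problem was posed and solved by Borcea and Shapiro \cite{BS}. Their answer
involves the curve on which $P/Q$ is real, together with the degrees of $P/Q$
on the boundaries of the complementary regions. The definitions are recalled in
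\S 2.

\begin{theorem}[{\cite[Theorem 1]{BS}}]\label{t1}
Assigning to a nonsingular pencil its boundary-weighted garden induces a
bijection between the connected components of $\gen$ and the equivalence
classes of boundary-weighted gardens of total weight $n$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1]{BS}}]\label{c1}
The pencils whose Wronskian has no real zeros form
$\left[\frac{n+1}{2}\right]$ components of $\gen$.
\end{corollary}

The proof in \cite{BS}, which is the only one known to us, passes through a
finer classification. Natanzon, Shapiro and Vainshtein \cite{NSV} classified
the real rational functions with $2n-2$ distinct critical values by means of
labeled gardens. In \cite{BS} their chambers are joined across the walls of the
Hurwitz discriminant. For this the functions with a given garden are fibered
over a polytope, and the fiber is described by a product of Hurwitz spaces, one
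for each face. These spaces are connected by \cite[Lemma 2]{NSV}, which rests
in turn on a generalization of the L\"uroth--Clebsch theorem.

We use none of these results. Instead we deform arbitrary topological branched
coverings, in the uniform topology, and let their nonreal branch points collide
freely. Every such deformation can be made holomorphic (Lemma~\ref{lstr}). This
allows us to treat the whole disc between neighboring chords at once, whatever
ovals it contains, by the Alexander trick (Lemma~\ref{ldisc}). No labelings,
Hurwitz spaces or fibrations appear.

The remaining ingredients come from the earlier work. Gardens are realized by
gluing and uniformization, as in \cite{EG,NSV,BS}. The linear interpolation of
boundary values is a form of the convexity argument of Eremenko and Gabrielov
\cite{EG}, also used in \cite{BS}. Realizing a perestroika by perturbing a
singular garden is the idea of \cite[Corollary 2]{BS}. All these steps are
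proved below. We take for granted only textbook facts, the main one being the
uniqueness of the complex structure on the sphere.

In \S 2 we define gardens and express perestroikas as resolutions of nodes.
Theorem~\ref{t1} and Corollary~\ref{c1} are proved in \S 3. Two conventions are
discussed in \S 4.

\section{Preliminaries on gardens and their resolutions}

Let $\La\subset\bcP^1$ be the closed upper hemisphere, $\tau$ the complex
conjugation and $\bT$ the unit circle. The gardens of \cite{BS} are
$\tau$-symmetric, and we record only their upper halves. All homeomorphisms of
surfaces other than $\tau$ are assumed to preserve orientation. Gardens are
considered up to homeomorphisms of $\La$, that is, up to isotopy.

\begin{definition}
A {\it garden} $\CG$ is the union of $\bP^1=\partial\La$ and finitely many
immersed arcs and closed curves in $\La$, subject to two conditions. The curves
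meet $\bP^1$ exactly at the ends of the arcs, transversally and in distinct
points, called {\it vertices}. Their only multiple points are transversal
double points, called {\it nodes}. The vertices divide $\bP^1$ into {\it
edges}, and the components of $\La\setminus\CG$ are the {\it faces}.

A garden without nodes is {\it nonsingular}. Its arcs are called {\it chords}
and its closed curves {\it ovals}. The chords cut $\La$ into closed discs,
which we call {\it cells}.
\end{definition}

In a nonsingular garden a boundary component of a face is either an oval or the
boundary of a cell. The definitions of \cite{BS} can therefore be put as
follows.

\begin{definition}
A {\it boundary-weighted garden} is a nonsingular garden in which every cell
and every oval carries a positive integer {\it weight}. Its {\it total weight}
is the sum of all weights, those of the ovals being counted twice.
\end{definition}

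\begin{definition}\label{dper}
Let $\ga$ be a simple arc in a face of a boundary-weighted garden joining two
different curves, each a chord or an oval. The {\it Morse perestroika} along
$\ga$ is the surgery of these curves along a thin band around $\ga$. The
weights change as follows.
\begin{itemize}
\item[(a)] Two ovals merge, and their weights are added.
\item[(b)] An oval merges with a chord, and its weight is added to both cells
adjacent to this chord.
\item[(c)] Two chords are reconnected. The cell containing $\ga$ splits in two,
and its weight is split arbitrarily into two positive integers. The two cells
behind the chords merge, and their weights are added.
\end{itemize}
{\it Equivalence} of boundary-weighted gardens is the equivalence relation
generated by these moves.
\end{definition}

It is convenient to encode all the weights by a single map.

\begin{definition}
A {\it phase} on a garden $\CG$ is a continuous map $u:\CG\to\bT$ such that,
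for each face, $\arg u$ either strictly increases along its whole oriented
boundary or strictly decreases along it. The face is called {\it positive} or
{\it negative} accordingly. The {\it total weight} of $(\CG,u)$ is the sum over
all faces of the absolute degrees of $u$ on their boundaries.
\end{definition}

Adjacent faces have opposite signs. A nonsingular garden with a phase becomes a
boundary-weighted garden if we take as weights the absolute degrees of $u$ on
the ovals and on the boundaries of the cells.

In general, direct $\CG$ so that $\arg u$ increases. The four branches at a
node are alternately incoming and outgoing, so both smoothings of the node
respect the direction and inherit the phase. Smoothing every node in one of the
two ways we get a boundary-weighted garden of the same total weight. We call it
a {\it resolution} of $(\CG,u)$.

\begin{lemma}\label{lres}
{\rm (i)} All resolutions of a garden with a phase are equivalent.

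{\rm (ii)} The weights of any boundary-weighted garden come from a phase.

{\rm (iii)} Two boundary-weighted gardens related by a Morse perestroika are
the two resolutions of some $(\CG,u)$ with one node.
\end{lemma}

\begin{proof}
(i) It is enough to compare two resolutions that differ at one node.
Reconnecting two strands of the same directed curve, compatibly with the
direction, splits this curve in two. Hence in at least one of the resolutions
the two strands near the node lie on different curves. The other resolution is
obtained by surgery along a short arc joining them. Since degrees add when
loops are concatenated, the weights change according to (a), (b) or (c).

(ii) Give the faces alternating signs, and direct the garden so that positive
faces lie on the left and negative faces on the right. Give each oval a length
equal to its weight, and each chord a small length $\eps$. Every cell has an
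edge, and every edge belongs to only one cell. So we can choose positive
lengths of the edges that make the perimeter of each cell equal to its weight.
The ovals and the boundaries of the cells generate the first homology of the
garden. Therefore $u=e^{2\pi i s}$, where $s$ is the directed arc length, is a
well-defined phase with the required weights.

(iii) We arrange that $u$ takes the same value at both ends of $\ga$. In cases
(a) and (b) it suffices to multiply $u$ by a constant on one oval. In case (c)
the ends of $\ga$ divide the boundary of its cell into two paths, each
containing an edge. In (ii) we can thus make the lengths of these paths equal
to the two prescribed integers. Now contract $\ga$ to a point.
\end{proof}

To a pencil $L$ with basis $(P,Q)$ we attach the function
$f=(P-iQ)/(P+iQ)$. It satisfies
\begin{equation}\label{esym}
f\circ\tau=1/\bar f,
\end{equation}
and $|f|=1$ exactly where $P/Q$ is real or infinite. Conversely, a rational
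function of degree $n$ satisfying \eqref{esym} determines a pencil, which
depends continuously on it, by $P/Q=i(1+f)/(1-f)$.

\begin{definition}
A pencil is {\it nodal} if $f$ has degree $n$ and all critical points of $f$ on
$f^{-1}(\bT)$ are simple. Its {\it garden} is then $f^{-1}(\bT)\cap\La$, with
the phase $f$. If this garden has no nodes, the pencil is {\it nonsingular},
and we obtain its {\it boundary-weighted garden}.
\end{definition}

Nodal pencils form an open subset of $\gen$. A change of basis composes $f$
with a M\"obius transformation preserving $\bT$, so it affects neither the
garden nor its resolutions.

\section{Proofs}

We begin with two lemmas on general position.

\begin{lemma}\label{lcodim}
The nodal pencils in a component of $\gen$ form a nonempty connected set.
\end{lemma}

\begin{proof}
A common zero of $P$ and $Q$ is a multiple zero of $W$. So every generic pencil
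that is not nodal lies in the semialgebraic set $Z$ of pencils whose Wronskian
is divisible by the square of a real quadratic form without real zeros. Such
Wronskians depend on at most $2+(2n-6)$ parameters. The map $L\mapsto W$ is
defined on the whole complex Grassmannian and is linear in the Pl\"ucker
coordinates. Each of its fibers is therefore a projective variety missing a
hyperplane, hence finite. Thus $\dim Z\le 2n-4=\dim\gtn-2$, and the complement
of $Z$ in a component of $\gen$ is connected and dense.
\end{proof}

\begin{lemma}\label{lwall}
In a sufficiently small neighborhood of a nodal pencil $L$ the nonsingular
pencils are dense, and their boundary-weighted gardens are resolutions of the
garden of $L$. If there is just one node, both resolutions occur.
\end{lemma}

\begin{proof}
Choose the basis so that $\infty$ is not a critical value of $P/Q$, and perturb
it. Away from the critical points the garden moves by a small isotopy. Near a
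vertex or a node there is one critical point $c$, with critical value $v$, and
$P/Q=v+w^2$ in a local coordinate $w$ depending smoothly on $(P,Q)$. The garden
is given there by $\im w^2=-\im v$.

At a vertex $c$ remains real, being a simple zero of $W$. Hence $v$ remains
real and the vertex persists. A node is smoothed as soon as $\im v\ne0$, in one
way or the other according to the sign of $\im v$. Degrees on loops do not
change under small perturbations, so the weights are those of the resolution.

Finally, if $c$ is a node, take a real polynomial $p$ of degree at most $1$
with $p(c)=iQ(c)$. Along the family $(P+tp,Q)$ we have $dv/dt=p(c)/Q(c)=i$ at
$t=0$. Thus $\im v$ vanishes on a smooth hypersurface and changes sign across
it.
\end{proof}

Next we pass from topological maps to rational ones. A map between oriented
surfaces is {\it branched} if near each point it has the form $w\mapsto w^k$,
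$k\ge1$, in suitable oriented topological charts. A {\it branched covering} is
a branched map $F:\bcP^1\to\bcP^1$. We give the set of branched coverings the
topology of uniform convergence in the spherical metric. Pull back the complex
structure by $F$ and uniformize. This shows that there is a unique
homeomorphism $\psi$ fixing $0,1,\infty$ for which $\widehat F=F\circ\psi$ is
rational.

Continuity statements of the following kind can be found in \cite[\S 4]{EG} and
\cite[Theorem 3]{ZO}. The proof below borrows the three-point argument from
the classical solution of the Plateau problem, see \cite{Co}.

\begin{lemma}\label{lstr}
The rational function $\widehat F$ depends continuously on $F$.
\end{lemma}

\begin{proof}
Let $F_j\to F$; we may assume that all these maps have the same degree $n$.
Composing them with $\psi$, we may also assume that $F$ is rational. Write
$\widehat F_j=F_j\circ\psi_j$ and pass to any subsequence along which the
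coefficients of $\widehat F_j$ converge projectively. Then $\widehat F_j$ tends
to a rational map $g$, possibly constant, locally uniformly outside a finite
set $E$. The same is true of $F\circ\psi_j$. It suffices to show that $g=F$.

We claim that the $\psi_j$ are equicontinuous at every point $x$. Surround the
points of $F^{-1}(g(x))$ by disjoint open discs of arbitrarily small diameter,
none containing two of the points $0,1,\infty$. Their union contains
$F^{-1}(V)$ for some open neighborhood $V$ of $g(x)$. Choose a closed disc
$\Delta$ centered at $x$ which contains at most one of $0,1,\infty$ and
satisfies $g(\Delta)\subset V$ and $\partial\Delta\cap E=\emptyset$. For large
$j$ the Jordan curve $\psi_j(\partial\Delta)$ lies in $F^{-1}(V)$, hence in one
of the small discs. So does one of the two domains that it bounds. This domain
is not $\psi_j(\bcP^1\setminus\Delta)$, which contains two of $0,1,\infty$.
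Therefore $\psi_j(\Delta)$ lies in a small disc, and the claim follows.

By the Arzel\`a--Ascoli theorem a further subsequence of the $\psi_j$ converges
uniformly to a map $\chi$ of degree $1$ fixing $0,1,\infty$, and
$F\circ\chi=g$. In particular, $g$ has degree $n$. Outside a finite set $\chi$
is locally a branch of $F^{-1}\circ g$. Being continuous, it is holomorphic
everywhere. Hence $\chi$ is the identity and $g=F$.
\end{proof}

Call a branched covering $F$ a {\it model} if it satisfies \eqref{esym} and has
local degree at most $2$ at all points of $\bP^1$. For a model, uniqueness
gives $\tau\psi\tau=\psi$. So $\psi$ preserves $\bP^1$ and, since it fixes
three points there, it preserves $\La$. Thus $\widehat F$ satisfies
\eqref{esym} and defines a generic pencil. By Lemma~\ref{lstr},
\begin{equation}\label{epath}
\text{\it a path of models of degree $n$ yields a path in $\gen$.}
\end{equation}

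Models can be assembled from pieces. Let $u$ be a phase on $\CG$. Cutting $\La$
along $\CG$ turns each face into a compact planar surface $S$. A {\it filling}
of $S$ is a continuous extension $S\to\bcP^1$ of $u$ which is branched in the
interior and maps a neighborhood of each boundary point homeomorphically onto a
one-sided neighborhood of its image. The side is the inner side of $\bT$ if the
face is positive, and the outer side otherwise. Fillings of all faces, extended
to the lower hemisphere by \eqref{esym}, form a model. Indeed, four sectors
meet at a vertex or a node, and two at any other point of $\CG$. They are
mapped alternately to the two sides of $\bT$, so the map is branched there, of
local degree $2$ or $1$ respectively.

\begin{proposition}\label{preal}
Every garden with a phase of total weight $n$ is, up to a homeomorphism of
$\La$, the garden of a nodal pencil in $\gtn$ with its phase.
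\end{proposition}

\begin{proof}
Let $S$ be a positive face, and let $d_1,\dots,d_r$ be the degrees of $u$ on
its boundary circles. Put $R(z)=\eps\sum_{j=1}^r(z-j)^{-d_j}$. For small
$\eps>0$ the set $S'=\{|R|\le1\}$ is a sphere with $r$ holes, whose boundary
circles cover $\bT$ with degrees $d_1,\dots,d_r$. Connected coverings of a
circle of equal degree are isomorphic. So there is an orientation-preserving
homeomorphism $h:\partial S\to\partial S'$ with $R\circ h=u$. It extends to a
homeomorphism $S\to S'$, and $R\circ h$ is a filling of $S$. For a negative
face apply this construction to $1/u$ and take the reciprocal.

We obtain a model $F$ with $F^{-1}(\bT)\cap\La=\CG$. By \eqref{esym}, its
degree is the number of its zeros and poles in $\La$, which is the total
weight. The pencil defined by $\widehat F$ is the required one.
\end{proof}

We come to the key lemma. For $m\ge d\ge1$ let $\CB(d,m)$ be the space of
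branched coverings of degree $m$ that are equal to $z^d$ for $|z|\ge1$ and have
no branch points on $\bT$.

\begin{lemma}\label{ldisc}
Any two maps $F_0,F_1\in\CB(d,m)$ are joined by a path in $\CB(d,m)$.
\end{lemma}

\begin{proof}
It is enough to join $F_0$ and $F_1$ through branched coverings equal to $z^d$
outside one large disc. Indeed, the rescaling $F\mapsto s^{-d}F(sz)$ preserves
$\CB(d,m)$ for all $s\ge1$, and for large $s$ it carries such a path into
$\CB(d,m)$.

For $j=0,1$ write $F_j=R_j\circ\phi_j$, where $R_j$ is rational and $\phi_j$ is
a homeomorphism fixing $\infty$. Since $\phi_j$ is conformal near $\infty$, we
can normalize it by $\phi_j(z)\sim z$. Then $R_j$ is a quotient of coprime
monic complex polynomials of degrees $m$ and $m-d$. Such pairs form the
complement of the zero set of the resultant in a complex affine space. Hence
$R_0$ and $R_1$ are joined by a path $R_t$ of such quotients.

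For large $r$ and all $t$ we have
$$
R_t(z)=(z+\eta_t(z))^d,\qquad |z|\ge r,
$$
where $\eta_t$ is holomorphic, also at $\infty$, and continuous in $t$. In
particular, $\eta_t'(z)=O(|z|^{-2})$ uniformly in $t$. Extend $\eta_t$ to
$|z|\le r$ by the reflection $\eta_t(z)=\eta_t(r^2/\bar z)$, as in \cite{Kr}.
The extended function has Lipschitz constant $O(r^{-2})$ on $\bC$. So for large
$r$ the maps $\rho_t(z)=z+\eta_t(z)$ form a path of homeomorphisms of $\bcP^1$.
The branched coverings $H_t=R_t\circ\rho_t^{-1}$ are then equal to $z^d$
outside a fixed disc.

It remains to join $H_j$ to $F_j=H_j\circ h_j$, where $h_j=\rho_j\circ\phi_j$.
Near $\infty$ we have $h_j(z)^d=z^d$ and $h_j(z)\sim z$, so $h_j$ is the
identity outside a disc. The Alexander isotopy $\lambda h_j(z/\lambda)$,
$0<\lambda\le1$, is the identity outside the same disc and tends to the
identity as $\lambda\to0$, see \cite{Al}. Composing $H_j$ with it gives the
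required path.
\end{proof}

\begin{proposition}\label{pconn}
Nonsingular pencils $L_0$ and $L_1$ with the same boundary-weighted garden lie
in the same component of $\gen$.
\end{proposition}

\begin{proof}
Let $f_0$ and $f_1$ be the corresponding functions. Take a homeomorphism $h$ of
$\La$ carrying the first boundary-weighted garden to the second, and extend it
to $\bcP^1$ by symmetry. The models $F_0=f_0$ and $F_1=f_1\circ h$ have the
same garden and the same weights. Replacing $f_1$ by $1/f_1$ if necessary,
which does not change $L_1$, we make the signs of the faces agree too. We have
$\widehat F_0=f_0$ and $\widehat F_1=f_1\circ M$, where $M$ is a M\"obius
transformation preserving $\La$. These transformations form the connected group
$PSL_2(\bR)$. So by \eqref{epath} it suffices to join $F_0$ to $F_1$ through
models.

Let $\Ga$ be the union of $\bP^1$ and the chords. This is a garden whose faces
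are the interiors of the cells. Each $F_j$ restricts to a phase on $\Ga$ and to
a filling of every cell.

{\it Step 1: making the maps agree on $\Ga$.} The map $F_1/F_0:\Ga\to\bT$ has
degree $0$ on the boundary of each cell. Hence it equals $e^{i\theta}$ for a
continuous function $\theta:\Ga\to\bR$. Put $u_t=F_0e^{it\theta}$ for
$0\le t\le1$. Locally $\arg u_t$ is a convex combination of $\arg F_0$ and
$\arg F_1$, so $u_t$ is a phase on $\Ga$.

For each cell $C$, lift the homotopy $u_t$ through the covering
$F_0:\partial C\to\bT$. This gives $u_t=F_0\circ k_t$ on $\partial C$, where
$k_0$ is the identity. Each $k_t$ is a local homeomorphism of $\partial C$ of
degree $1$, hence a homeomorphism. Extend $k_t$ radially to the disc $C$. The
fillings $F_0\circ k_t$ of the cells form a path of models from $F_0$ to a
model $F$ that coincides with $F_1$ on $\Ga$.

{\it Step 2: making them agree in the cells.} Let $C$ be a positive cell of
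weight $d$, and let $e$ be the sum of the weights of all ovals in $C$. The set
$\{|F_j|>1\}\cap C$ is bounded by these ovals, each taken once. By the argument
principle $F_0$ and $F_1$ both have $e$ poles in $C$, counted with
multiplicity. The same is then true of $F$.

Identify $C$ with the closed unit disc so that $F=F_1=z^d$ on its boundary.
Extend both maps by $z^d$ outside the disc (compare \cite[Lemma 1]{NSV}). We
obtain two elements of $\CB(d,d+e)$. Lemma~\ref{ldisc} joins them by a path,
whose restriction to the disc is a path of fillings of $C$ with fixed boundary
values. For a negative cell use $1/F$ and $1/F_1$. Doing this in all cells
joins $F$ to $F_1$ through models.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Attach to each nodal pencil the equivalence class containing the resolutions of
its garden, see Lemma~\ref{lres}(i). This class is locally constant by
Lemma~\ref{lwall}. By Lemma~\ref{lcodim} it depends only on the component of
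$\gen$. This defines a map from components to classes.

Conversely, let $\CG$ be a boundary-weighted garden of total weight $n$. By
Lemma~\ref{lres}(ii) and Proposition~\ref{preal} there are nonsingular pencils
with this garden, and by Proposition~\ref{pconn} they all lie in one component
$\Omega(\CG)$. Suppose that $\CG'$ is obtained from $\CG$ by a Morse
perestroika. By Lemma~\ref{lres}(iii) and Proposition~\ref{preal}, $\CG$ and
$\CG'$ are the two resolutions of the garden of a nodal pencil with one node.
By Lemma~\ref{lwall} both occur arbitrarily close to this generic pencil, so
$\Omega(\CG)=\Omega(\CG')$. This defines a map from classes to components.

Every component contains a nonsingular pencil, by Lemmas~\ref{lcodim}
and~\ref{lwall}. The two maps are therefore inverse to each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The components in question correspond to gardens without chords. Such a garden
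has a single cell, whose weight $d$ is preserved by perestroikas. As long as
there are at least two ovals, two of them bound a common face and can be
merged. Hence $d$ determines the class. Its possible values are the positive
integers among $n,n-2,n-4,\dots$
\end{proof}

\section{Final remarks}

\begin{remark}
In \cite{BS} the splitting of the weight in move (c) of Definition~\ref{dper}
is spelled out for a simply connected face. Restricting (c) to such faces does
not change the equivalence relation. Indeed, the ovals bounding the face can
first be merged with one of the two chords along arcs disjoint from $\ga$, and
these moves commute with the perestroika along $\ga$.
\end{remark}

\begin{remark}
In Theorem~\ref{t1} a garden must be distinguished from its mirror image unless
the two are isotopic. For $n=6$, take a cell of weight $1$ bordered by three
chords. Behind them place a cell of weight $1$, a cell of weight $2$, and a
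chain of two cells of weight $1$. There are no ovals, no two adjacent cells of
weight at least $2$, and no cell of weight at least $2$ bordered by two chords.
So no perestroika can be performed or undone. The three branches are different,
and reflection reverses their cyclic order. Hence this garden and its mirror
image represent two different components of $\widetilde G_{2,7}$.

The substitution $z\mapsto-z$ replaces the garden of a pencil by its mirror
image. Thus, if mirror images are identified, Theorem~\ref{t1} classifies the
components up to this substitution.
\end{remark}

\end{document}
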